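\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathbb{X}^n}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{Exact adaptive posterior contraction in every $L^q$ norm\\ for regression on geometric graphs sampled from submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
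\maketitle

\begin{abstract}
We study Gaussian regression with covariates drawn from an unknown compact $d$-dimensional submanifold. Rosa and Rousseau showed that priors expanded in the eigenvectors of a graph Laplacian recover a $\beta$-H\"older function in empirical $L^2$ distances at the minimax rate, up to logarithmic factors. They require a design density of regularity $\beta-1$ and a manifold of regularity $\max(\beta+3,6)$. We construct one prior, from graph Laplacians at all dyadic scales, whose posterior contracts at the exact minimax rate in every $L^q$ norm, $1\le q\le\infty$, on the whole manifold. It adapts to $\beta$ and $d$. The density need only be measurable and bounded above and below, and the manifold may have any regularity $\alpha\ge\beta$ with $\alpha>1$. We also show that the earlier priors can lose a power of the sample size, both for rougher densities and in the supremum norm.
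\end{abstract}

\section{Introduction}

High dimensional covariates often lie on a set of much smaller dimension. One would like a regression method to converge at the rate of that smaller dimension without being told what the set is. Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} suggest a way to do this: join nearby covariates by edges, and expand the unknown function in the low frequency eigenvectors of the Laplacian of the resulting graph. We study Bayesian methods of this kind in the model
\begin{equation}\label{model}
y_i=f_0(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{iid}{\sim}\NN(0,\sigma^2),\qquad i\le n,
\end{equation}
where the covariates lie on an unknown $d$-dimensional submanifold $\MM\subset\RR^D$. Unlabelled covariates $x_{n+1},\dots,x_N$ may also be given. For a $\beta$-H\"older function $f_0$, the minimax rate in $L^q(\MM)$ is
\begin{equation}\label{rates}
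\varepsilon_{n,q}=n^{-\frac{\beta}{2\beta+d}}\quad(1\le q<\infty),\qquad
\varepsilon_{n,\infty}=\Big(\frac{\ln n}{n}\Big)^{\frac{\beta}{2\beta+d}}.
\end{equation}
The lower bound is that of Stone \cite{Stone}, applied in one chart. It holds even if $\MM$ and the design density $p_0$ are known, so unlabelled covariates cannot improve these rates.

\medskip\noindent\textbf{Related works :}
The closest work is by Rosa and Rousseau \cite{RR}. For random series in the eigenvectors of the random walk Laplacian of a geometric graph, they obtain the contraction rate $n^{-\beta/(2\beta+d)}$ times a power of $\ln n$, adaptively in $\beta$. Their loss is the empirical $L^2$ distance on the labelled covariates or, when $\beta>d/2$, on all $N$ covariates. They assume that $\MM$ has regularity $\max(\beta+3,6)$, that $p_0\in\CC^{\beta-1}$ when $\beta>1$, and that $N$ is at most polynomial in $n$. Rosa \cite{Rosa} later removed the restriction $\beta>d/2$ by a matrix Bernstein argument. Earlier results on graph based Gaussian priors are in \cite{DWW,SY}. Least squares on graph eigenvectors is analysed in \cite{GBT,SBP}, and the manifold results of \cite{GBT} cover Sobolev smoothness $1$, $2$ and $3$.

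Among methods that use no graph, Tang, Wu, Cheng and Dunson \cite{TWCD} extend \cite{YD} and show that ambient Gaussian process priors adapt to $d$ and to any $\beta$ on a smooth manifold. They need no smoothness of the density. Their rates are for $L^2$ losses and contain logarithmic factors, as do those of the multiscale estimator of \cite{LMV}. In the Gaussian white noise model, where an orthonormal wavelet basis is available, spike and slab priors adapt in the supremum norm \cite{HRS}. In that model Schmidt-Hieber \cite{SH} constructed an estimator that attains the exact rates for all $q$ at once.

\medskip\noindent\textbf{Our contributions :}
Theorem \ref{thm:main} gives a single graph Laplacian prior that attains \eqref{rates} for every $q$. The table compares it with the known results for priors of this type.
\begin{center}
\begin{tabular}{l|l|l}
 & \cite{RR,Rosa} & Theorem \ref{thm:main}\\ \hline
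loss & $L^2$ at the covariates & all $L^q$, $1\le q\le\infty$, at the covariates and on $\MM$\\
rate & minimax up to logarithms & minimax\\
density & $\CC^{\beta-1}$ if $\beta>1$ & bounded above and below\\
manifold & $\alpha\ge\max(\beta+3,6)$ & $\alpha\ge\beta$ and $\alpha>1$
\end{tabular}
\end{center}
The prior uses neither $\beta$ nor $d$, and $N\ge n$ is arbitrary. It is not one of the priors of \cite{RR}, and Proposition \ref{prop:lower} explains the change. For those priors, with the tuning proposed there, the order $\beta-1$ in the assumption on $p_0$ cannot be lowered. Their adaptive version over a dyadic grid of radii is polynomially suboptimal in the supremum norm.

The proof has two main ingredients. The first is an approximation theorem (Theorem \ref{thm:approx}). We apply spectral filters of the graphs one after another, from coarse scales to fine ones. Each filter is accurate only up to $o(1)$, but its error is smooth and is removed by the following filters. This gives approximation of any order with no stochastic error term. The second ingredient is a correction factor in the prior. It makes the posterior factorise over scales, although the system in which we expand is redundant.

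Several devices are borrowed. Successive correction of residuals underlies multilevel kernel interpolation \cite{NSW,Wendland} and Laplacian pyramids \cite{RC,Leeb}. Tight frames built from a graph Laplacian appear in \cite{GBL}, and inverse degree weights in \cite{CL}. Our correction factor is the exponential of the balanced penalty of frame based image restoration \cite{CCS}. Our complexity penalty is of the type used in \cite{BM,CV}. The idea that coefficients must be truncated in order to adapt in $L^2$ and $L^\infty$ together is due to \cite{SH}.

\medskip\noindent\textbf{Outline :}
Section \ref{sec:model} fixes the model and the graphs. Section \ref{sec:results} defines the prior and states the results, and Section \ref{sec:proofs} contains the main proofs. Two lemmas on the graph operators are proved in Appendix \ref{app:graph}, and Proposition \ref{prop:lower} is proved in Appendix \ref{app:lower}.

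\section{Model and notations}\label{sec:model}

We observe $\XX=(x_{1:N},y_{1:n})$, where \eqref{model} holds with known $\sigma>0$. The set $\MM\subset\RR^D$ is a compact submanifold without boundary, of dimension $1\le d<D$ and of class $\CC^\alpha$ for some $\alpha>1$. Its volume measure is $\mu$. The covariates are i.i.d.\ with law $\mu_0=p_0\mu$ and are independent of the noise. We assume only that $p_0$ is measurable and that
\begin{equation}\label{density}
0<p_-\le p_0\le p_+<\infty .
\end{equation}

A function on a Euclidean ball is $\CC^\beta$ if its derivatives up to order $\lceil\beta\rceil-1$ are bounded and the highest ones are H\"older with exponent $\beta-\lceil\beta\rceil+1$. Let $\pr_x$ be the orthogonal projection onto the tangent space at $x$. By compactness there is $r_0>0$ such that, for every $x\in\MM$, a map
\[
\gamma_x(u)=x+u+\psi_x(u),\qquad u\text{ tangent at }x,\quad \norm u<r_0,
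\]
parametrises a part of $\MM$ containing $\MM\cap B(x,r_0)$. Here $\psi_x$ takes values in the normal space, $\psi_x(0)=0$, $d\psi_x(0)=0$, and $\sup_x\norm{\psi_x}_{\CC^\alpha}<\infty$. For $0<\beta\le\alpha$ we set $\norm f_{\CC^\beta(\MM)}=\sup_x\norm{f\circ\gamma_x}_{\CC^\beta}$. This gives the usual H\"older space defined through charts.

Our graphs have vertex set $V=\{x_1,\dots,x_n\}$ and scales $h_l=2^{-l}$. Let
\[
\deg_l(x_i)=\#\{j\le n:\norm{x_i-x_j}<h_l\},
\]
and let $\overline{\deg}_l$ be its average over $i\le n$. Put $m=\lceil\ln\ln n\rceil$. Define $K$ by letting $K+m$ be the largest $l\in\{m,\dots,n\}$ with $\min_i\deg_l(x_i)\ge\ln^3n$. If there is no such $l$, we take the prior to be $\delta_0$; this has vanishing probability. We give the vertices the weights
\begin{equation}\label{weights}
w_i=\frac1m\sum_{l=K+1}^{K+m}\frac{\overline{\deg}_l}{\deg_l(x_i)} .
\end{equation}
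The inverse degree at one radius does not correct a density that oscillates at that radius. We average over many radii because a bounded density cannot oscillate at most of them.

For $0\le l\le K$, the graph of level $l$ has edge weights $w_iw_je^{-\norm{x_i-x_j}^2/h_l^2}$. Its random walk Laplacian is $L_l=I-P_l$, where
\[
P_lg(x)=\frac{1}{nD_l(x)}\sum_{j\le n}w_je^{-\norm{x-x_j}^2/h_l^2}g(x_j),\qquad
D_l(x)=\frac1n\sum_{j\le n}w_je^{-\norm{x-x_j}^2/h_l^2}.
\]
On $\RR^V$ this operator is self-adjoint for the normalised degree measure $\nu_l(x_i)\propto w_iD_l(x_i)$. Let $(\lambda_j^{(l)},u_j^{(l)})$ be orthonormal eigenpairs of $L_l$. The formula for $P_lg(x)$ makes sense for all $x\in\RR^D$. So an eigenvector with $\lambda_j^{(l)}\ne1$ extends to the smooth function $P_lu_j^{(l)}/(1-\lambda_j^{(l)})$. For a smooth $\chi:\RR\to\RR$ vanishing near $0$, we use this extension to define
\[
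\chi(P_l)g=\sum_j\chi(1-\lambda_j^{(l)})\,\langle u_j^{(l)},g\rangle_{L^2(\nu_l)}\,u_j^{(l)} .
\]

\noindent\textbf{Notations :}
$\Pro_0$ and $\EE_0$ refer to the law of $\XX$, and $\hat\mu$ is the empirical measure of $V$. We write $\norm\cdot$ for Euclidean norms and $B(x,r)$ for Euclidean balls. We set $\norm g_{q,N}=(N^{-1}\sum_{i\le N}|g(x_i)|^q)^{1/q}$, with a maximum when $q=\infty$, and define $\norm g_{q,n}$ likewise.

Our operators act on bounded functions on $\MM$. Each is a multiple of the identity plus a kernel operator $Ug(x)=\int U(x,y)g(y)\,d\hat\mu(y)$, so it restricts to a matrix on $\RR^V$. Transposes and inverses always refer to these matrices.

The constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\MM,\alpha,\beta,q,\sigma,p_\pm$ and on the H\"older radius $\rho$ below. They do not depend on $n,N,p_0,f_0$ or the level. Throughout, $n$ exceeds a threshold with the same dependence.

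\section{Main results}\label{sec:results}

\subsection{Priors}

Fix a smooth $\varphi:\RR\to[0,1]$ that equals $0$ on $(-\infty,1/16]$ and $1$ on $[1/2,\infty)$. The low-pass and high-pass filters of level $l$ are
\[
G_l=\varphi(P_l),\qquad H_l=I-G_l .
\]
They are not symmetric for the Euclidean inner product, which is the one in the likelihood. We therefore set
\[
S_l=G_l^\top G_l+H_l^\top H_l,\qquad F_l=G_lS_l^{-1}G_l^\top,\qquad
A_l=\sin(\pi F_l/2),\qquad T_l=\cos(\pi F_l/2),
\]
where the last two are defined by power series. We have $S_l\ge I/2$ and $S_l\ge G_l^\top G_l$. Hence the matrices $F_l,A_l,T_l$ are symmetric with spectrum in $[0,1]$. Define
\[
B_l=T_l\cdots T_0,\qquad B_l^*=T_0\cdots T_l,\qquad \Psi_l=A_lB_{l-1},\qquad \Psi_l^*=B_{l-1}^*A_l,
\]
with $B_{-1}=B_{-1}^*=I$. As a matrix, $\Psi_l^*$ is the transpose of $\Psi_l$. Since $A_l^2+T_l^2=I$, telescoping gives
\begin{equation}\label{frame}
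g=\sum_{l=0}^K\Psi_l^*\Psi_lg+B_K^*B_Kg\qquad\text{on all of }\MM .
\end{equation}
We model the regression function as
\[
f_\theta=\sigma\sum_{l=0}^K\Psi_l^*\theta_l,\qquad \theta_l\in\RR^V .
\]
This is a linear combination of the eigenvectors $u_j^{(l)}$ with $\lambda_j^{(l)}<15/16$.

The coordinates of $\theta_l$ are grouped into cells. Choose a maximal $h_l$-separated subset of $V$ greedily, and partition $V$ into its Voronoi cells, breaking ties by index. Let $J_l$ be the number of cells and $z_c$ the centre of the cell $c$. For $v\in\RR^c$, extended by zero to $V$, put
\begin{equation}\label{seminorm}
Q_c(v)=\sum_{i\le n}\Big(1+\frac{\norm{x_i-z_c}}{h_l}\Big)^{2D}\big(A_lv(x_i)\big)^2,\qquad
\tau_l^2=1+\max_c\tr Q_c,\qquad |v|_c=\frac{\sqrt{Q_c(v)}}{\tau_l}.
\end{equation}
The quadratic form $|\cdot|_c^2$ has trace at most $1$. In particular $|v|_c\le\norm v$.

Each cell receives a label $k_c\in\{0,1,\dots,\lfloor\log_2n\rfloor\}$. Label $0$ is a spike: $\Lambda_{c,0}=\delta_0$. Label $j\ge1$ is a flat slab: $\Lambda_{c,j}$ is $(2\pi)^{-\#c/2}$ times Lebesgue measure on $\{v\in\RR^c:|v|_c\le2^j\}$. For a labelling $k$ of level $l$, write $n_j(k)=\#\{c:k_c=j\}$ and set
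\[
\pen_l(k)=20\tau_l^2\Big\{\sum_ck_c+\sum_{j\ge1}n_j(k)\ln\frac{eJ_l}{n_j(k)}\Big\},
\]
where empty classes contribute $0$.

\medskip\noindent\textbf{Multiscale prior.} $\Pi$ is the law of $f_\theta$ when the labels and coefficients have joint law proportional to
\begin{equation}\label{prior}
\exp\Big\{-\frac12\Big(\sum_{l=0}^K\norm{\theta_l}^2-\frac1{\sigma^2}\sum_{i\le n}f_\theta(x_i)^2\Big)\Big\}
\prod_{l=0}^K\Big\{e^{-\pen_l(k_l)}\prod_c\Lambda_{c,k_{l,c}}(d\theta_{l,c})\Big\}.
\end{equation}

On the support of this measure $Q_c(\theta_{l,c})\le\tau_l^2n^2$, so $\sum_if_\theta(x_i)^2$ is bounded. What remains is a Gaussian integral, so the prior is proper. It is built from $\sigma$ and $x_{1:n}$ alone and does not use the responses.

The first factor in \eqref{prior} would equal $1$ for an orthonormal system. Here it cancels the quadratic term of the log-likelihood, which up to a constant is
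\[
\sum_l\langle Y_l,\theta_l\rangle-\frac1{2\sigma^2}\sum_{i\le n}f_\theta(x_i)^2,\qquad Y_l=\Psi_ly/\sigma\in\RR^V .
\]
So the levels are independent under the posterior, and level $l$ has law proportional to
\begin{equation}\label{posterior}
e^{-\pen_l(k_l)}\prod_ce^{-\norm{\theta_{l,c}-Y_{l,c}}^2/2}\,\Lambda_{c,k_{l,c}}(d\theta_{l,c}).
\end{equation}

\subsection{Posterior contraction rates}

\subsubsection{Rates for the multiscale prior}

\begin{theo}\label{thm:main}
Let $\MM$ be of class $\CC^\alpha$ with $\alpha>1$. Let $0<\beta\le\alpha$, $\rho>0$ and $1\le q\le\infty$, and let $\varepsilon_{n,q}$ be given by \eqref{rates}. There is a constant $C_q$ such that the prior \eqref{prior} satisfies
\[
\EE_0\,\Pi\Big[\norm{f-f_0}_{L^q(\mu)}+\norm{f-f_0}_{q,n}+\norm{f-f_0}_{q,N}>C_q\,\varepsilon_{n,q}\ \Big|\ \XX\Big]\xrightarrow[n\to\infty]{}0 .
\]
The convergence is uniform over $N\ge n$, over densities satisfying \eqref{density}, and over $\norm{f_0}_{\CC^\beta(\MM)}\le\rho$.
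\end{theo}

The proof is in Section \ref{sec:proofmain}. On a $\CC^\infty$ manifold the theorem covers every $\beta>0$ with the same prior. The case $q=2$ contains both losses studied in \cite{RR}. The case $q=\infty$ controls the error at all points of $\MM$ simultaneously, whether or not they were sampled.

\subsubsection{Limits of priors based on a single graph}

Let $\Sigma_h^J$ be the span of the first $J$ eigenvectors of the random walk Laplacian of the unweighted graph on $x_{1:N}$ with radius $h$. Prior 1 of \cite{RR} puts i.i.d.\ coefficients, with a fixed positive continuous density, on these eigenvectors. Their Prior 2 also draws $J$ and $h$ at random. The law $\pi_J$ of $J$ is fixed and satisfies $\pi_J(j)\le e^{-cj}$ for large $j$.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item Let $\MM$ be the unit circle, $f_0(t)=\sin t$ and $\gamma>0$. Assume that $J_nh_n\to0$ and $Nh_n^{1+2\gamma}/\ln N\to\infty$. There are densities $p_{0,n}$, bounded in $\CC^\gamma$ and with values in $[\frac1{4\pi},\frac3{4\pi}]$, under which
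\[
\Pro_0\Big(\inf_{f\in\Sigma_{h_n}^{J_n}}\norm{f-f_0}_{2,N}\ge c\,h_n^{1+\gamma}\Big)\to1 .
\]
\item Let $N=n$, $\beta\le\alpha$, and let $p_0$ be uniform on $\MM$. Let $\Pi'$ be a Prior 2 whose radius ranges over a deterministic set of $O(\ln n)$ values. There are functions $f_{0,n}$, bounded in $\CC^\beta(\MM)$, under which
\[
\EE_0\,\Pi'\Big[\norm{f-f_{0,n}}_{\infty,n}\le c\,(n\ln^3n)^{-\frac{\beta}{2\beta+2d}}\ \Big|\ \XX\Big]\to0 .
\]
\end{enumerate}
\end{proposition}

On the circle, the tuning in \cite[Theorem 3.1]{RR} has $h_n=n^{-1/(2\beta+1)+o(1)}$ and $J_nh_n\to0$. By part 1, the rate of that theorem fails by a power of $n$ over $\CC^\gamma$ balls of densities whenever $0<\gamma<\beta-1$. Part 2 applies to the dyadic grid of radii proposed in \cite{RR}. It is analogous to the pointwise suboptimality of sieve priors found in \cite{AGR}.

\begin{remark}
Our proof uses the smoothness of the Gaussian edge weights. We make no claim for the same construction on unweighted graphs. We have also not tried to optimise the constants or the cost of computation.
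\end{remark}

\subsection{Approximation result}

\begin{theo}\label{thm:approx}
Let $\alpha>1$ and $0<\beta\le\alpha$, and assume \eqref{density}. There is an event $E_n$, determined by $x_{1:n}$ and with $\Pro_0(E_n^c)\le Cn\,e^{-c\ln^{3/2}n}$, on which the following bounds hold for all $-1\le l\le K$, all $g$ and all $1\le q\le\infty$:
\begin{align}
\sup_{\MM}|B_lg|&\le C\,h_l^\beta\,\norm g_{\CC^\beta(\MM)},\label{jackson}\\
\norm{B_l^*g}_{L^q(\mu+\hat\mu)}&\le C\,\norm g_{L^q(\mu+\hat\mu)} .\label{stable}
\end{align}
\end{theo}

Thus $f_0-B_l^*B_lf_0$, which is a combination of low frequency eigenvectors of levels at most $l$, is uniformly within $Ch_l^\beta$ of $f_0$. This holds down to the scale $h_K$, which is $n^{-1/d}$ up to logarithms. The corresponding bound in \cite{RR} has logarithmic factors and, for $\beta>1$, a further stochastic term $h(\ln N/(Nh^d))^{1/2}$.

\section{Main proofs}\label{sec:proofs}

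\subsection{The design event and two lemmas}

Let $r_n=(\ln^2n/n)^{1/d}$. Partition $\MM$ into the Voronoi pieces of a fixed maximal $r_n$-separated set. Each piece $U$ has diameter at most $2r_n$ and volume $\asymp r_n^d$. Let $E_n$ be the event that
\[
|\hat\mu(U)/\mu_0(U)-1|\le(\ln n)^{-1/4}\qquad\text{for every piece }U.
\]
Chernoff's inequality gives the probability bound in Theorem \ref{thm:approx}. From now on we work on $E_n$.

Comparing balls with unions of pieces gives $\hat\mu(B(x,r))\lesssim r^d$ for all $x\in\RR^D$ and $r\ge r_n$. It also gives $\hat\mu(B(x,r))\gtrsim r^d$ for $x\in\MM$ and $4r_n\le r\le1$. The same bounds hold for $\mu$. Consequently, for $0\le l\le K$ and every cell $c$ of level $l$,
\begin{equation}\label{design}
nh_{K+m}^d\asymp\ln^3n,\qquad w_i\asymp1,\qquad J_l\asymp h_l^{-d},\qquad \#c\lesssim nh_l^d .
\end{equation}
Moreover $D_l(x)\asymp h_l^d$ whenever $\dist(x,\MM)\le h_l$.

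Write $\Phi_l^M(x,y)=h_l^{-d}(1+\norm{x-y}/h_l)^{-M}$. Summing over dyadic annuli gives the first bound below. The second follows from it and from $1+a+b\le(1+a)(1+b)$ for $a,b\ge0$:
\begin{equation}\label{conv}
\int\Phi_l^{d+1}(x,z)\,d(\mu+\hat\mu)(z)\le C,\qquad
\int\Phi_l^{M+d+1}(x,z)\Phi_l^M(z,y)\,d\hat\mu(z)\le C\,\Phi_l^M(x,y).
\end{equation}
We call a kernel operator \emph{$l$-local} if $|U(x,y)|\le C_M\Phi_l^M(x,y)$ on $\MM\times V$ for every $M$. For a matrix we ask for this on $V\times V$. By \eqref{conv}, products of $l$-local operators are $l$-local. Put $R_l=I-T_l$.

\begin{lem}[Localisation]\label{lem:local}
Let $0\le l\le K$.
\begin{enumerate}
\item If $\chi$ is a fixed smooth function vanishing near $0$, then $\chi(P_l)$ is $l$-local.
\item We have $A_l=G_lX$, $R_l=G_lX'$ and $T_l=(I+X'')H_l$ for some $l$-local $X,X',X''$.
\item For every multi-index $a$ and every $M$, $|\partial_x^aR_l(x,y)|\le C_{a,M}h_l^{-|a|}\Phi_l^M(x,y)$ when $\dist(x,\MM)\le h_l$.
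\end{enumerate}
\end{lem}

Let $G_l^+=\varphi^+(P_l)$, where $\varphi^+$ is smooth, vanishes near $0$, and equals $1$ on the support of $\varphi$. Then $G_l^+$ is $l$-local and $G_l^+G_l=G_l$, so
\begin{equation}\label{reproduce}
A_l=G_l^+A_l,\qquad R_l=G_l^+R_l .
\end{equation}

Fix an integer $s>\max(\alpha,d+1)$. For $x\in\MM$ define
\[
[g]_{x,l}=\sup_{y\in\MM}\frac{|g(y)|}{(1+\norm{y-x}/h_l)^s},\qquad
\Omega_{x,l}(g)=\min_\varpi\,[g-\varpi]_{x,l},
\]
where $\varpi$ ranges over polynomials of degree less than $s$ in the variable $\pr_x(y-x)$. For $j\le l$ we have
\begin{equation}\label{shift}
[g]_{y,l}\le(1+\norm{x-y}/h_l)^s[g]_{x,l},\qquad [g]_{x,l}\le[g]_{x,j}\le2^{(l-j)s}[g]_{x,l}.
\end{equation}
An $l$-local operator is bounded for $[\cdot]_{x,l}$, uniformly in $x$.

\begin{lem}[Flat limit]\label{lem:flat}
For every $\epsilon>0$ there is a constant $l_0$ such that the following hold for $l_0\le l\le K$ and $x\in\MM$.
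\begin{enumerate}
\item $|H_l\varpi(x)|\le\epsilon\sup_{B(x,h_l)}|\varpi|$ for every polynomial $\varpi$ on $\RR^D$ of degree less than $s$.
\item $|H_lG_{l-1}g(x)|\le\epsilon[g]_{x,l}$ for every bounded $g$.
\end{enumerate}
\end{lem}

Both lemmas are proved in Appendix \ref{app:graph}. We will need no rate of convergence in Lemma \ref{lem:flat}, which is why no smoothness of $p_0$ is required.

\subsection{Proof of Theorem \ref{thm:approx}}

We first bound the error of approximating an ambient smooth function by tangential polynomials.

\begin{lem}\label{lem:taylor}
Let $x\in\MM$ and $0\le j\le l$. Suppose that $[v]_{x,j}\le1$ and that $|\partial^av|\le h_j^{-|a|}$ on $B(x,h_j)$ for $|a|\le s$. Then
\[
\Omega_{x,l}(v)\lesssim2^{-(l-j)s}+2^{-(l-j)\alpha}h_j^{\alpha-1}.
\]
\end{lem}

\begin{proof}
Let $\tilde\gamma$ be the Taylor polynomial of $\gamma_x$ at $0$ of degree $\lceil\alpha\rceil-1$, so that $\norm{\gamma_x(u)-\tilde\gamma(u)}\lesssim\norm u^\alpha$. For a small constant $c$, both maps send $\{\norm u\le ch_j\}$ into $B(x,h_j)$. On this set the derivatives of $v\circ\tilde\gamma$ of order $i\le s$ are $O(h_j^{-i})$. Let $\varpi$ be the Taylor polynomial of $v\circ\tilde\gamma$ at $0$ of degree $s-1$. For $y\in\MM$ with $\norm{y-x}\le ch_j$ we obtain
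\[
|v(y)-\varpi(\pr_x(y-x))|\lesssim\norm{y-x}^s/h_j^s+\norm{y-x}^\alpha/h_j .
\]
This also holds for the other $y\in\MM$, because each term on the left is then $O(\norm{y-x}^s/h_j^s)$. Divide by $(1+\norm{y-x}/h_l)^s$ to conclude.
\end{proof}

\begin{lem}[Decay of the residuals]\label{lem:cascade}
Let $0\le j_0\le K$, and let $\omega>0$ satisfy $\omega(y)\le\omega(x)(1+\norm{x-y}/h_{j_0})^{d+1}$ on $\MM$. Suppose that $|g|\le\omega$ and that $\Omega_{x,l}(g)\le2^{-(l-j_0)\beta}\omega(x)$ for all $x\in\MM$ and $l\ge j_0$. Then
\[
|T_l\cdots T_{j_0}g|\le C\,2^{-(l-j_0)\beta}\omega\quad\text{on }\MM,\qquad j_0\le l\le K,
\]
with $C$ independent of $j_0$, $\omega$ and $g$.
\end{lem}

\begin{proof}
\emph{Step 1: a fixed number of filters.} There is a constant $C_1$ with the following property. For all $k\ge1$ and $\epsilon>0$ there is $l_1\ge k$ such that
\begin{equation}\label{kstep}
|T_l\cdots T_{l-k+1}v(x)|\le C_1\Omega_{x,l}(v)+\epsilon[v]_{x,l}
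\end{equation}
for all $l_1\le l\le K$, all $x\in\MM$ and all bounded $v$. In the proof of this claim, $o(1)$ refers to $l\to\infty$ with $k$ fixed, uniformly in everything else.

Let $\varpi$ attain $\Omega_{x,l}(v)$, so that $[\varpi]_{x,l}\le2[v]_{x,l}$. The projection of $\MM\cap B(x,h_l)$ contains a tangent ball of radius $ch_l$. Equivalence of norms on polynomials therefore gives
\[
\sup_{B(y,h_l)}|\varpi|\lesssim(1+\norm{y-x}/h_l)^s[\varpi]_{x,l}.
\]
Applying Lemma \ref{lem:flat}(1) at each $y\in\MM$ yields $[H_l\varpi]_{x,l}=o(1)[v]_{x,l}$. Since $T_l=(I+X'')H_l$ is bounded for $[\cdot]_{x,l}$,
\[
|T_lv(x)|\le|T_l(v-\varpi)(x)|+|T_l\varpi(x)|\le C_1\Omega_{x,l}(v)+o(1)[v]_{x,l}.
\]
Next, telescoping gives
\[
T_l\cdots T_{l-k+1}=T_l-\sum_{j=l-k+1}^{l-1}T_l\cdots T_{j+1}R_j .
\]
Each summand contains the factor $T_{j+1}R_j=(I+X'')H_{j+1}G_jX'$. By Lemma \ref{lem:flat}(2) and \eqref{shift}, this factor has norm $o(1)$ for $[\cdot]_{x,l}$. The other factors have norms bounded in terms of $k$. This proves \eqref{kstep}.

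\emph{Step 2: recursion.} Put $g_l=T_l\cdots T_{j_0}g$ and $g_{j_0-1}=g$, and define
\[
b_l=2^{(l-j_0)\beta}\sup_\MM|g_l|/\omega .
\]
The hypothesis on $\omega$ gives $[\omega]_{x,l}\le\omega(x)$ for $l\ge j_0$. Hence $b_{j_0-1}\le1$ and $b_l\le Cb_{l-1}$.

For $l\ge\max(l_1,j_0+k)$ we apply \eqref{kstep} to
\[
v=g_{l-k}=g-\sum_{j=j_0}^{l-k}R_jg_{j-1}.
\]
By Lemma \ref{lem:local}(3), the function $R_jg_{j-1}$ satisfies the hypotheses of Lemma \ref{lem:taylor} after division by $C[g_{j-1}]_{x,j}$. Also $[g_{j-1}]_{x,j}\lesssim b_{j-1}2^{-(j-j_0)\beta}\omega(x)$. Since $\Omega_{x,l}$ is a seminorm and $\beta\le\alpha$, we obtain
\[
b_l\le C_1+C_2\sum_{j=j_0}^{l-k}b_{j-1}\big(2^{-(l-j)(s-\beta)}+h_j^{\alpha-1}\big)+\epsilon2^{k\beta}b_{l-k},
\]
where $C_2$ does not depend on $k$ or $\epsilon$. Choose $k$ so that $C_2\sum_{i\ge k}2^{-i(s-\beta)}\le1/4$, and then take $\epsilon=2^{-k\beta}/4$.

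There are at most $l_1+k$ indices with $j_0\le l<\max(l_1,j_0+k)$. For these, $b_l\le Cb_{l-1}$ bounds $b_l$ by a constant. So $b_l^*=\max_{j\le l}b_j$ satisfies
\[
b_l^*\le C+\tfrac12b_l^*+C_2\sum_{j=j_0}^lh_j^{\alpha-1}b_{j-1}^* .
\]
Since $\alpha>1$, the series $\sum_jh_j^{\alpha-1}$ converges. The discrete Gronwall inequality gives $b_l^*\le C$.
\end{proof}

We now prove the theorem. If $\norm g_{\CC^\beta(\MM)}\le1$, Taylor's formula in the chart $\gamma_x$ gives $\Omega_{x,l}(g)\lesssim h_l^\beta$. Lemma \ref{lem:cascade} with $j_0=0$ and constant $\omega$ then gives \eqref{jackson}.

For \eqref{stable}, fix $j<l$ and $y\in V$. By Lemmas \ref{lem:local}(3) and \ref{lem:taylor}, the function $R_j(\cdot,y)$ satisfies the hypotheses of Lemma \ref{lem:cascade} with $j_0=j+1$ and $\omega=C\Phi_j^{d+1}(\cdot,y)$. Hence
\[
|(T_l\cdots T_{j+1}R_j)(x,y)|\lesssim2^{-(l-j)\beta}\Phi_j^{d+1}(x,y).
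\]
This also holds for $j=l$, where the operator is $R_l$. By transposition, the kernel of $R_jT_{j+1}\cdots T_l$ obeys the same bound on $V\times V$. By \eqref{reproduce} and \eqref{conv}, it obeys it on $\MM\times V$. Finally,
\[
B_l^*=I-\sum_{j=0}^lR_jT_{j+1}\cdots T_l .
\]
Schur's test and \eqref{conv} bound the $j$-th term on $L^q(\mu+\hat\mu)$ by $C2^{-(l-j)\beta}$. Summing over $j$ gives \eqref{stable}. \qed

\subsection{The posterior at one level}

Let $\delta_l=(nh_l^d)^{-1/2}$. The next lemma converts coefficient errors into $L^q$ errors.

\begin{lem}\label{lem:synthesis}
We have $\tau_l\le C$. For $v\in\RR^V$ with restrictions $v_c$ to the cells,
\[
\norm{\Psi_l^*v}_{L^q(\mu+\hat\mu)}\lesssim\delta_l\Big(\frac1{J_l}\sum_c|v_c|_c^q\Big)^{1/q},
\]
with a maximum over $c$ when $q=\infty$.
\end{lem}

\begin{proof}
The matrix entries of $A_l$ are $A_l(x_i,x_j)/n$, and $c\subset B(z_c,h_l)$. Locality and \eqref{design} give $\tr Q_c\lesssim\#c/(nh_l^d)\lesssim1$.

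By \eqref{reproduce}, $A_lv_c(x)=n^{-1}\sum_iG_l^+(x,x_i)A_lv_c(x_i)$. The Cauchy--Schwarz inequality with the weights of \eqref{seminorm}, followed by \eqref{conv}, gives
\[
|A_lv_c(x)|\lesssim\delta_l\,\omega_c(x)\,|v_c|_c,\qquad \omega_c(x)=(1+\norm{x-z_c}/h_l)^{-D}.
\]
The centres are $h_l$-separated and $D\ge d+1$. Hence $\sum_c\omega_c\lesssim1$ and $\int\omega_c\,d(\mu+\hat\mu)\lesssim h_l^d\asymp1/J_l$. Jensen's inequality now gives the stated bound for $A_lv$, and \eqref{stable} transfers it to $\Psi_l^*v$.
\end{proof}

Fix the covariates and a level $l$, and drop the index $l$. Write $Y=\theta^0+Z$, where $\theta^0=\Psi_lf_0/\sigma$ on $V$. The vector $Z$ is centred Gaussian with covariance $\Psi_l\Psi_l^\top\le A_l^2\le I$. In particular $\EE\norm{Z_c}^2\le\tr Q_c\le\tau^2$. The $Z_c$ need not be independent.

Let $\Pro$ be the joint law of $Z$ and of a draw $(k,\theta)$ from \eqref{posterior}. Put $e_c=|\theta_c-\theta_c^0|_c$, and let $e_{(1)}\ge\dots\ge e_{(J)}$ be these errors in decreasing order.

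\begin{lem}\label{lem:level}
Suppose that $\max_c\norm{\theta_c^0}\le u\le n/4$.
\begin{enumerate}
\item With probability at least $1-2/n$, for all $1\le t\le J$,
\[
e_{(t)}^2\lesssim\ln(eJ/t)+\ln(2+u)+t^{-1}\ln n .
\]
\item If $u\le1$, then $\theta=0$ with probability at least $1-2/J$.
\item If $1<u^2\le\frac12\ln J$, then $e_{(1)}\lesssim u+\ln\ln n$ with probability at least $1-C/J-Ce^{-(\ln\ln n)^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=20\tau^2$ and $\ell(t)=t\ln(eJ/t)$. On $[0,J]$ the function $\ell$ is increasing and subadditive. For integers $1\le t\le J$ we have $\binom Jt\le e^{\ell(t)}$ and $\ell(t)\ge\max(t,\ln(eJ))$. Summing over nonempty sets $I$ of cells, we get
\begin{equation}\label{union}
\sum_Ie^{-2\ell(\#I)}\le1,\qquad \sum_Ie^{-3\ell(\#I)}\le1/J .
\end{equation}
Let $Z_I$ be the restriction of $Z$ to the cells of $I$. If $\#I=t$, Gaussian concentration gives
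\begin{equation}\label{borell}
\Pro(\norm{Z_I}^2>2\tau^2t+4z)\le e^{-z},\qquad z>0 .
\end{equation}

Let $\Gamma_{c,j}(dv)=e^{-\norm{v-Y_c}^2/2}\Lambda_{c,j}(dv)$, and let $g_c(j)$ be its total mass. Then $g_c(0)=e^{-\norm{Y_c}^2/2}$. For $j\ge1$, $\Gamma_{c,j}$ is the restriction of $\NN(Y_c,I)$ to $\{|v|_c\le2^j\}$. Since $|\cdot|_c^2$ has trace at most $1$, a standard Gaussian vector $\xi$ satisfies $\Pro(|\xi|_c\le2)\ge3/4$ and $\EE e^{|\xi|_c^2/4}\le\sqrt2$. Consequently
\begin{align}
g_c(j)&\le1,\qquad \int e^{|v-Y_c|_c^2/4}\,\Gamma_{c,j}(dv)\le\sqrt2 &&(j\ge0),\label{upper}\\
g_c(j)&\ge\tfrac34\exp\big(-\tfrac12\norm{Y_c}^2\mathbf 1\{\norm{Y_c}+2>2^j\}\big) &&(j\ge1).\label{lower}
\end{align}
When the indicator in \eqref{lower} is $0$, this is the triangle inequality. When it is $1$, use the symmetry of the slab and $\cosh\ge1$. The posterior probability of a labelling $k$ is proportional to $W(k)=e^{-\pen(k)}\prod_cg_c(k_c)$.

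\emph{Part 1.} By \eqref{union} and \eqref{borell}, with probability at least $1-1/n$ we have $\norm{Z_I}^2\lesssim\ell(\#I)+\ln n$ for all $I$. Fix such a $Z$ and a set $I$ of $t$ cells. Condition on the labels outside $I$, and let $k^0$ be their extension by zeros on $I$. We bound the conditional posterior mean of
\[
\exp\Big(\tfrac14\sum_{c\in I}|\theta_c-Y_c|_c^2\Big).
\]
It is a ratio of two sums over the labels in $I$.

For the numerator, monotonicity of $\ell$ gives $\pen(k)\ge\pen(k^0)+\kappa\sum_{c\in I}k_c$. By \eqref{upper}, the numerator is at most $2^te^{-\pen(k^0)}$.

In the denominator keep only the labels $k_c^*=\lceil\log_2(\norm{Y_c}+2)\rceil$. They are admissible for large $n$, since $\norm{Y_c}\le n/4+C\sqrt{\ln n}$. Let $t_j$ be the number of them equal to $j$. Gibbs' inequality with the weights $2^{-j}$ gives
\[
\sum_{j\ge1}\ell(t_j)=\ell(t)+\sum_{j\ge1}t_j\ln(t/t_j)\le\ell(t)+\sum_{c\in I}k_c^* .
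\]
By subadditivity and \eqref{lower}, the denominator is at least
\[
(3/4)^t\exp\Big(-\pen(k^0)-\kappa\ell(t)-2\kappa\sum_{c\in I}k_c^*\Big).
\]
Also $k_c^*\le2+\log_2(2+u)+\norm{Z_c}^2$. So the logarithm of the ratio is at most $C\{\ell(t)+t\ln(2+u)+\ln n\}$, whatever the labels outside $I$.

Markov's inequality and \eqref{union} now show that, with posterior probability at least $1-1/n$,
\[
\sum_{c\in I}e_c^2\le2\sum_{c\in I}|\theta_c-Y_c|_c^2+2\norm{Z_I}^2\lesssim\ell(\#I)+\#I\ln(2+u)+\ln n
\]
for all $I$ at once. Take for $I$ the cells with the $t$ largest errors.

\emph{Part 2.} By \eqref{union} and \eqref{borell}, with probability at least $1-1/J$ we have $\norm{Z_I}^2\le14\tau^2\ell(\#I)$ for all $I$. Fix such a $Z$. Let $j\ge1$, and let $I$ be a set of $t\ge1$ cells with $tu^2\le\ell(t)$. Consider the labellings $k$ whose class $\{c:k_c=j\}$ equals $I$. Setting the labels on $I$ to zero defines an injective map $k\mapsto k'$ on these labellings. Since $\norm{Y_I}^2/2\le tu^2+\norm{Z_I}^2\le15\tau^2\ell(t)$,
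\[
W(k)/W(k')\le\exp\big(-\kappa jt-\kappa\ell(t)+\norm{Y_I}^2/2\big)\le e^{-j-5\ell(t)} .
\]
Sum over $j$ and $I$ using \eqref{union}. For any value of $u$, we conclude that with probability at least $1-2/J$,
\begin{equation}\label{classes}
\text{for every }j\ge1,\quad\text{either }n_j(k)=0\ \text{ or }\ n_j(k)>Je^{1-u^2}.
\end{equation}
If $u\le1$, the second alternative is impossible. All labels then vanish.

\emph{Part 3.} Let $j_*$ be the least integer with $b:=2^{j_*}\ge6\tau(u+\ln\ln n)$, and set
\[
\Xi=\sum_c\norm{Y_c}^2\,\mathbf 1\{\norm{Y_c}+2>b\}.
\]
When the indicator is $1$ we have $\norm{Z_c}>b/2\ge u$, and so $\norm{Y_c}\le2\norm{Z_c}$. Since $\EE e^{\norm{Z_c}^2/(4\tau^2)}\le\sqrt2$, this gives $\EE\,\Xi\lesssim Je^{-b^2/(32\tau^2)}$. By Markov's inequality, $\Xi\le Je^{-u^2}$ with probability at least $1-Ce^{-(\ln\ln n)^2}$. Fix such a $Z$.

Let $j>j_*$ and $t\ge Je^{-u^2}$, so that $t\ge\max(\Xi,\sqrt J)$. If $n_j(k)=t$, form $k'$ by changing all labels $j$ into $j_*$. Write $t'=n_{j_*}(k)$ and $\Delta=\ell(t)+\ell(t')-\ell(t+t')\ge0$. By \eqref{upper} and \eqref{lower},
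\[
W(k)/W(k')\le e^{-\kappa(j-j_*)t-\kappa\Delta}\,(4/3)^te^{\Xi/2}.
\]
Each $k'$ has at most $\binom{t+t'}t\le e^\Delta$ preimages. So the posterior probability of $\{n_j(k)=t\}$ is at most $e^{-19(j-j_*)t}$. The sum of these bounds over $j>j_*$ and $t\ge\sqrt J$ is $O(1/J)$. Nonempty classes with $t<Je^{-u^2}$ are excluded by \eqref{classes}. With the stated probability no label exceeds $j_*$, and then $e_c\le b+u$ for every $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Since $\Pro_0(E_n^c)\to0$ uniformly, we may fix $x_{1:n}$ in $E_n$. Write $\norm\cdot_{(q)}$ for the norm of $L^q(\mu+\hat\mu)$. By \eqref{frame},
\begin{equation}\label{error}
f_\theta-f_0=\sigma\sum_{l=0}^K\Psi_l^*(\theta_l-\theta_l^0)-B_K^*B_Kf_0 .
\end{equation}
By Theorem \ref{thm:approx} and \eqref{design}, the last term has norm $O(h_K^\beta)$, and $h_K^\beta=n^{-\beta/d+o(1)}=o(\varepsilon_{n,q})$.

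By \eqref{jackson} and the locality of $A_l$, the entries of $\theta_l^0$ are $O(h_l^\beta)$. A cell has $O(nh_l^d)$ points, so for a suitable constant $C_*$,
\[
\max_c\norm{\theta_{l,c}^0}\le u_l:=C_*h_l^\beta/\delta_l=C_*\sqrt n\,h_l^{\beta+d/2}\le n/4 .
\]
Since $u_l^2J_l^{1+2\beta/d}\asymp n$, we have
\begin{equation}\label{logs}
\ln n\lesssim\ln(eJ_l)+\ln(2+u_l).
\end{equation}
As $t^{-1}\ln(eJ_l)\le\ln(eJ_l/t)$, the term $t^{-1}\ln n$ in Lemma \ref{lem:level}(1) can be dropped. Split the levels into three sets:
\[
\mathcal L_1=\{l:u_l^2>\max(1,\tfrac12\ln J_l)\},\qquad
\mathcal L_2=\{l:1<u_l^2\le\tfrac12\ln J_l\},\qquad
\mathcal L_3=\{l:u_l\le1\}.
\]
On $\mathcal L_1$, \eqref{logs} gives $u_l^2\gtrsim\ln n$, that is, $h_l\gtrsim(\ln n/n)^{1/(2\beta+d)}$. On $\mathcal L_2\cup\mathcal L_3$ we have $u_l^2\le\ln n$. Hence $h_l\lesssim(\ln n/n)^{1/(2\beta+d)}$ and $J_l\ge n^c$ there. There are $O(\ln n)$ levels. So all applicable conclusions of Lemma \ref{lem:level} hold together with probability tending to one, uniformly. We work on that event.

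\emph{Case $q<\infty$.} We have $J^{-1}\sum_{t\le J}\ln^{q/2}(eJ/t)\le C$. Apply Lemma \ref{lem:synthesis} to \eqref{error}, with part 1 of Lemma \ref{lem:level} when $u_l>1$ and part 2 when $u_l\le1$. This gives
\[
\norm{f_\theta-f_0}_{(q)}\lesssim\sum_{l:\,u_l>1}\delta_l\sqrt{\ln(2+u_l)}+\sum_{l:\,u_l\le1}h_l^\beta+h_K^\beta .
\]
Let $l_*$ be the last level with $u_l>1$. Then $\delta_{l_*}\asymp h_{l_*}^\beta\asymp\varepsilon_{n,q}$. The first sum is at most $C\delta_{l_*}\sum_{i\ge0}2^{-id/2}\sqrt{1+i}$, and the second is geometric. Both are $O(\varepsilon_{n,q})$.

\emph{Case $q=\infty$.} Use part 1 on $\mathcal L_1$, part 3 on $\mathcal L_2$ and part 2 on $\mathcal L_3$:
\[
\norm{f_\theta-f_0}_{(\infty)}\lesssim\sqrt{\ln n}\sum_{l\in\mathcal L_1}\delta_l+\sum_{l\in\mathcal L_2\cup\mathcal L_3}h_l^\beta+\ln\ln n\sum_{l\le l_*}\delta_l+h_K^\beta .
\]
The first two terms are $O(\varepsilon_{n,\infty})$ by the bounds on $h_l$ above. The third is $O(n^{-\beta/(2\beta+d)}\ln\ln n)=o(\varepsilon_{n,\infty})$.

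\emph{Unlabelled covariates.} The function $g=f_\theta-f_0$ is continuous, so $\norm g_{\infty,N}\le\norm g_{(\infty)}$. Now let $q<\infty$. The posterior does not depend on $x_{n+1},\dots,x_N$. Given the labelled data and $g$, the variable $N^{-1}\sum_{n<i\le N}|g(x_i)|^q$ therefore has mean at most $p_+\norm g_{(q)}^q$ and variance at most $p_+\norm g_{(2q)}^{2q}/n$. Both norms are $O(\varepsilon_{n,q})$. Chebyshev's inequality gives $\norm g_{q,N}\lesssim\varepsilon_{n,q}$ outside an event of conditional probability $O(1/n)$, uniformly in $N$. \qed

\appendix

\section{Geometrical and analytical properties of the graphs}\label{app:graph}

\subsection{Proof of Lemma \ref{lem:local}}

We use a commutator argument in the spirit of \cite{Jaffard}. Let $X$ be a symmetric $l$-local matrix. By Schur's test its spectrum lies in a fixed interval $[-b,b]$. We claim that for $l$-local $U,U'$, smooth $\chi$ and integer $M\ge0$,
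\begin{equation}\label{calculus}
|(U\chi(X)U')(x,y)|\le C_M\norm\chi_{M+2}\,\Phi_l^M(x,y).
\end{equation}
Here $\norm\chi_k$ is the maximum over $[-2b,2b]$ of the absolute values of the derivatives of order at most $k$.

Fix $y\in V$, and let $\delta$ be the commutator with multiplication by $\vartheta=\norm{\cdot-y}/h_l$. It is a derivation, and it multiplies a kernel at $(x,x')$ by $\vartheta(x)-\vartheta(x')$. So it preserves $l$-locality, and each $\delta^kX$ is bounded on $L^2(\hat\mu)$. Duhamel's formula reads
\[
\delta(e^{itX})=i\int_0^te^{i(t-v)X}\,\delta(X)\,e^{ivX}\,dv .
\]
By Leibniz' rule and induction, $\delta^ke^{itX}$ has operator norm at most $C_k(1+|t|)^k$. Cutting off $\chi$ and using Fourier inversion, we find that $\delta^k\chi(X)$ has operator norm at most $C_k\norm\chi_{k+2}$.

Since $\vartheta(y)=0$, the quantity $\vartheta(x)^M(U\chi(X)U')(x,y)$ is a finite combination of terms
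\[
\big(\delta^{k_1}U\;\delta^{k_2}\chi(X)\;\delta^{k_3}U'\big)(x,y),\qquad k_1+k_2+k_3=M.
\]
Rows and columns of an $l$-local kernel have $L^2(\hat\mu)$ norm $O(h_l^{-d/2})$. So each term is $O(\norm\chi_{M+2}h_l^{-d})$. Together with the case $M=0$, this proves \eqref{calculus}.

\emph{Part 1.} By \eqref{design} and $D_l\asymp h_l^d$, the operator $P_l$ is $l$-local. As a matrix, $P_l=\Theta^{-1}X\Theta$, where $X$ is symmetric and $l$-local and $\Theta$ is diagonal with entries $(w_iD_l(x_i)h_l^{-d})^{1/2}\asymp1$. Write $\chi(t)=t^2\chi_2(t)$. Then
\begin{equation}\label{sandwich}
\chi(P_l)=(P_l\Theta^{-1})\,\chi_2(X)\,(\Theta P_l),
\end{equation}
and \eqref{calculus} applies.

\emph{Part 2.} We drop the index $l$. Any smooth function can be written as $\chi(t)=\chi(0)+\chi'(0)t+t^2\chi_2(t)$ with $\chi_2$ smooth. So \eqref{calculus} shows that $\chi(X)-\chi(0)I$ is local whenever $X$ is symmetric and local.

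The matrix $S-I=2G^\top G-G-G^\top$ is symmetric and local, and it is at least $-I/2$. Hence $S^{-1}-I$ is local, and so is $F$. In the same way $\chi(F)-\chi(0)I$ is local for entire $\chi$. Both $A$ and $R$ have the form $F\chi(F)=G\,S^{-1}G^\top\chi(F)$, which gives their factorisations.

For $T$, note that $S-G^\top=(H-G)^\top H$. Therefore, as operators on functions on $\MM$,
\[
I-F=H+GS^{-1}(S-G^\top)=\big(I+GS^{-1}(H-G)^\top\big)H .
\]
Finally $T=\chi_1(F)(I-F)$, where $\chi_1(t)=\cos(\pi t/2)/(1-t)$ is entire and $\chi_1(0)=1$.

\emph{Part 3.} When $\dist(x,\MM)\le h_l$ we have $D_l(x)\asymp h_l^d$ and $|\partial^aD_l(x)|\le C_ah_l^{d-|a|}$. So the kernel of $P_l$ satisfies the stated derivative bounds. Let $\tilde\varphi(t)=\varphi(t)/t$. Then $R_l=P_l\,\tilde\varphi(P_l)X'$ is the product of $P_l$ and a local operator. By \eqref{conv}, it satisfies the same bounds. \qed

\subsection{Proof of Lemma \ref{lem:flat}}

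Suppose that one of the assertions fails for some $\epsilon>0$. Then it fails along a sequence of sample sizes, densities, samples in $E_n$, points $x$, test functions and levels $l\le K$ with $l\to\infty$. Necessarily $n\to\infty$ and $m\to\infty$. All limits below are taken along this sequence or a subsequence.

After a rigid motion and a dilation by $1/h_l$, we may assume that $x=0$, that the tangent space is $\RR^d\times\{0\}$, and that level $l$ has scale $1$. On any fixed ball the rescaled manifold is eventually the graph of a map on $\RR^d$, and this map and its differential tend to zero. Let $\eta$ be the rescaled image of the measure $h_l^{-d}n^{-1}\sum_iw_i\delta_{x_i}$. It satisfies
\begin{equation}\label{growth}
\eta(B(y,r))\lesssim r^d\qquad\text{for all }y\text{ and all }r\ge1 .
\end{equation}

\emph{Step 1: along a subsequence, $\eta$ converges vaguely to a positive multiple of Lebesgue measure on $\RR^d$.}
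Fix a smooth $\zeta$ supported in $B(0,b)$. Restrict the rescaled image of $h_l^{-d}\mu_0$ to the part of the graph above $\{u\in\RR^d:\norm u<b+3\}$, and project it onto $\RR^d$. The resulting density $p$ lies in $[p_-,2p_+]$ on that ball and vanishes outside it. The projection distorts distances by a factor $1+o(1)$.

Let $\mathsf M_r$ denote averaging over balls of radius $r$ in $\RR^d$, and let $v_d$ be the volume of the unit ball. Consider the radii $\varrho_j=h_j/h_l\le1/2$ for $K<j\le K+m$. By \eqref{design}, the pieces that define $E_n$ have rescaled diameter $o(\varrho_j)$, uniformly in $j$. Hence, uniformly over these $j$ and over the sample points in $B(0,b)$,
\[
\deg_j(x_i)=(1+o(1))\,nv_dh_j^d\;\mathsf M_{\varrho_j}p(\pr_0x_i).
\]
The function $\mathsf M_{\varrho_j}p$ is $(C/\varrho_j)$-Lipschitz, and it is at least $p_-$ on $B(0,b+2)$. So $\zeta/\mathsf M_{\varrho_j}p$ has oscillation $o(1)$ on each piece. Using $E_n$ once more, we get from \eqref{weights}
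\begin{equation}\label{eta}
\int\zeta\,d\eta=\frac1m\sum_jc_j\int_{\RR^d}\frac{\zeta\,p}{\mathsf M_{\varrho_j}p}+o(1),\qquad
c_j=\frac{\overline{\deg}_j}{nv_dh_j^d}\asymp1 .
\end{equation}
The numbers $c_j$ do not depend on $\zeta$. Since $\mathsf M_r$ is self-adjoint, for $r\le1/2$,
\[
\Big|\int\zeta\Big(\frac p{\mathsf M_rp}-1\Big)\Big|
=\Big|\int p\,(I-\mathsf M_r)\frac\zeta{\mathsf M_rp}\Big|\le C_\zeta(r+a_r),\qquad
a_r=\sup_{\norm v\le r}\norm{\mathsf M_rp(\cdot+v)-\mathsf M_rp}_{L^2}.
\]
The Fourier multiplier of $\mathsf M_r$ is $O(\min(1,\norm{r\xi}^{-1}))$. Plancherel's identity gives
\[
a_r^2\lesssim\int|\hat p(\xi)|^2\min\big(\norm{r\xi}^2,\norm{r\xi}^{-2}\big)\,d\xi .
\]
The radii are dyadic, so $\sum_ja_{\varrho_j}^2\lesssim\norm p_{L^2}^2\le C_\zeta$. Therefore $m^{-1}\sum_j(\varrho_j+a_{\varrho_j})\le C_\zeta m^{-1/2}\to0$. Now \eqref{eta} becomes
\[
\int\zeta\,d\eta=\Big(\frac1m\sum_jc_j\Big)\int_{\RR^d}\zeta+o(1).
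\]
Passing to a subsequence along which the prefactor converges completes this step.

\emph{Step 2: convergence of the filters.}
Let $g$ denote a sequence of functions on the rescaled manifolds, and let $g_\infty$ be continuous on $\RR^d$. We write $g\to g_\infty$ if $|g(y)|\le C(1+\norm y)^s$ along the sequence and $g-g_\infty\circ\pr_0\to0$ uniformly on bounded sets. If $g\to g_\infty$, Step 1 and \eqref{growth} give
\[
P_lg\to\mathsf Pg_\infty,\qquad P_{l-1}g\to\mathsf P^4g_\infty ,
\]
where $\mathsf P$ is the Gaussian convolution with Fourier multiplier $e^{-\norm\xi^2/4}$. The constant from Step 1 cancels in the normalisation of $P_l$. Iterating gives the same statement for polynomials in these operators.

Now let $\chi(t)=t^2\chi_2(t)$ be smooth and vanish near $0$. Approximate $\chi_2$ by polynomials, together with its first $s+d+3$ derivatives. By \eqref{calculus} and \eqref{sandwich}, the kernel of the resulting error on the graph is at most an arbitrarily small multiple of $(1+\norm{y-y'})^{-s-d-1}$, uniformly along the sequence. On $\RR^d$ the same bound follows by integrating by parts in the inverse Fourier transform. Hence
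\[
\chi(P_l)g\to\chi(\mathsf P)g_\infty,\qquad \chi(P_{l-1})g\to\chi(\mathsf P^4)g_\infty .
\]
The operators on the right are convolutions with Schwartz functions.

\emph{Step 3: conclusion.}
In assertion 1, normalise $\varpi$ to have supremum $1$ on $B(0,1)$. A subsequence converges to a polynomial $\varpi_\infty$. The multiplier $\varphi(e^{-\norm\xi^2/4})$ equals $1$ near $0$, so $\varphi(\mathsf P)\varpi_\infty=\varpi_\infty$ on $\RR^d$. Thus $H_l\varpi(0)\to0$, a contradiction.

In assertion 2, normalise $[g]_{x,l}=1$. By the derivative bounds on the kernel of $P_{l-1}$, the functions $P_{l-1}g$ are locally uniformly Lipschitz near $\RR^d\times\{0\}$. They also satisfy the growth bound of Step 2. So $P_{l-1}g\to g_\infty$ along a subsequence, and
\[
H_lG_{l-1}g=H_l\,\tilde\varphi(P_{l-1})P_{l-1}g\to(I-\varphi(\mathsf P))\,\tilde\varphi(\mathsf P^4)g_\infty .
\]
The limit is zero, because $\varphi(t)=1$ for $t\ge1/2$ and $\tilde\varphi(t^4)=0$ for $0\le t\le1/2$. This is again a contradiction. \qed

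\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

\emph{Part 1.} Write $h=h_n$ and $J=J_n$. Two points of the circle are neighbours when their angular distance is less than $a=2\arcsin(h/2)$. Put
\[
k=\lfloor\pi/a\rfloor,\qquad b=k^{-\gamma}/2,\qquad p_{0,n}(t)=\frac{1+b\sin kt}{2\pi}.
\]
These densities have the stated bounds, and $ka\to\pi$. Let $P$ be the operator that averages over neighbours, and let $\nu$ be the normalised degree measure.

By Bernstein's inequality and a union bound, the following hold with probability tending to one. Every arc of length $a'\ge a$ contains $\asymp Na'$ points, so $\nu(x_i)\asymp1/N$. For each of the two functions $v(t)=\sin t$ and $v(t)=\cos t\cos kt$, the value $Pv(x_i)$ is close to the $p_{0,n}$-average of $v$ on the arc of radius $a$ about $x_i$. The difference is at most the oscillation of $v$ on that arc times $C(\ln N/(Na))^{1/2}$, and this factor is $o(b)$.

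The uniform average of $f_0$ on $(t-a,t+a)$ is $\frac{\sin a}{a}f_0(t)$. Moreover
\[
\int_{-a}^av\sin(kt+kv)\,dv=(1+o(1))\,\frac{2a^2}{\pi}\cos kt .
\]
Hence, uniformly on the vertices,
\[
g:=\Big(P-\frac{\sin a}{a}I\Big)f_0=\frac{ab}{\pi}\big(\cos t\cos kt+o(1)\big).
\]
The law of large numbers gives $\norm g_{L^2(\nu)}\asymp ab$. The average of $\cos kt$ on any arc of length $2a$ is $o(1)$, so $\norm{Pg}_{L^2(\nu)}=o(ab)$.

A function $v$ that is constant on each of $J$ equal arcs satisfies $\langle v,(I-P)v\rangle_{L^2(\nu)}\le CJa\norm v_{L^2(\nu)}^2$. Indeed, $O(N^2a^2)$ edges cross each endpoint, out of $\asymp N^2a$ edges in all. By the min-max principle, the eigenvalues of $P$ on $\Sigma_h^J$ are eventually at least $1/2$.

Let $\mathsf E$ be the $L^2(\nu)$ projection onto $\Sigma_h^J$. It commutes with $P$, so
\[
\norm{\mathsf Eg}_{L^2(\nu)}\le2\norm{Pg}_{L^2(\nu)}=o(ab),\qquad
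\norm{g-\mathsf Eg}_{L^2(\nu)}\le2\norm{f_0-\mathsf Ef_0}_{L^2(\nu)} .
\]
Therefore $\norm{f_0-\mathsf Ef_0}_{L^2(\nu)}\gtrsim ab\asymp h^{1+\gamma}$, as claimed.

\medskip\noindent\emph{Part 2.} Put $r=(n\ln^3n)^{-1/(2\beta+2d)}$ and $\epsilon^2=r^{2\beta+d}$, so that $n\epsilon^2=r^{-d}/\ln^3n$. Let $\zeta\ge0$ be a smooth bump on $\RR^D$ with $\zeta(0)>0$. Choose $\asymp r^{-d}$ points $z_k\in\MM$ such that the functions $g_k=r^\beta\zeta((\cdot-z_k)/r)$ have disjoint supports. These functions are bounded in $\CC^\beta(\MM)$. On $E_n$ they satisfy $\norm{g_k}_{2,n}\asymp\epsilon$ and $\norm{g_k}_{1,n}\lesssim r^{\beta+d}$.

Suppose that $f_0$ is any one of the $g_k$. The normalised eigenvectors are bounded by $n$, since $\nu(x_i)\ge n^{-2}$. Taking a fixed value of $J$ and small coefficients gives $\Pi'(\norm f_{2,n}\le n^{-1/2})\ge n^{-C}$. On $E_n$ we therefore have
\[
\Pi'(\norm{f-f_0}_{2,n}\le C\epsilon)\ge e^{-n\epsilon^2}.
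\]
By the evidence lower bound \cite[Lemma 10]{GV}, the integral of the likelihood ratio against $\Pi'$ is then at least $e^{-C'n\epsilon^2}$ with probability tending to one. The tail of $\pi_J$ now implies that the posterior concentrates on $J\le\bar J=\lceil C''n\epsilon^2\rceil$. Here $C''$ does not depend on $k$.

So the posterior concentrates on the space $\Sigma=\sum_h\Sigma_h^{\bar J}$. This space depends only on the covariates, and its dimension is $O(n\epsilon^2\ln n)$. With probability tending to one, the projection of the noise onto $\Sigma+\RR f_0$ has $\norm\cdot_{2,n}$ norm $O(\epsilon\sqrt{\ln n})$. On that event the log-likelihood ratio at $f\in\Sigma$ is at most
\[
\frac n{\sigma^2}\Big(-\tfrac12\norm{f-f_0}_{2,n}^2+C\epsilon\sqrt{\ln n}\,\norm{f-f_0}_{2,n}\Big).
\]
Comparing with the evidence bound, we see that the posterior concentrates on $\{f\in\Sigma:\norm f_{2,n}\le C\epsilon\sqrt{\ln n}\}$ for a larger constant $C$.

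Let $\mathsf E$ be the $L^2(\hat\mu)$ projection onto $\Sigma$. The $g_k$ are orthogonal, so on $E_n$ we have $\sum_k\norm{\mathsf Eg_k}_{2,n}^2\lesssim\epsilon^2\dim\Sigma$. Averaging over $k$ gives a deterministic index $k$ with
\[
\EE_0\big[\mathbf 1_{E_n}\norm{\mathsf Eg_k}_{2,n}^2\big]\lesssim\epsilon^2\,r^d\,n\epsilon^2\ln n=\epsilon^2/\ln^2n .
\]
Take $f_0=f_{0,n}=g_k$. A posterior draw then satisfies $\langle f,f_0\rangle_{L^2(\hat\mu)}=\langle f,\mathsf Ef_0\rangle_{L^2(\hat\mu)}=o(\epsilon^2)$ with probability tending to one. On that event
\[
\epsilon^2\lesssim\langle f_0-f,f_0\rangle_{L^2(\hat\mu)}\lesssim r^{\beta+d}\norm{f-f_0}_{\infty,n},
\]
and so $\norm{f-f_0}_{\infty,n}\gtrsim r^\beta$. \qed

\end{document}
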